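\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]

\newcommand{\wsat}{{\rm wsat}}
\newcommand{\Gnp}{\mathbb{G}(n,p)}
\newcommand{\pt}[1]{\mathsf{#1}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Weak saturation numbers are not stable in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For graphs $\Gamma$ and $H$, the \emph{weak saturation number} $\wsat(\Gamma,H)$ is the least number of edges in a spanning subgraph of $\Gamma$ from which $\Gamma$ can be rebuilt edge by edge, each new edge completing a copy of $H$. In this paper, we construct a connected graph $F$ such that, for every constant $p\in(0,1)$, with high probability $\wsat(\Gnp,F)-\wsat(K_n,F)=\Theta(n/\log n)$. This disproves a conjecture of Kalinichenko and Zhukovskii [{\it European J. Combin.} (2023)], according to which the difference is zero for every graph. The order $n/\log n$ is the largest possible among graphs whose weak saturation number in $K_n$ is linear up to a bounded error. We also show that, for $n^{-1/2}\le p\le 1/2$, the difference is $o(n)$ for all graphs if and only if $p=n^{-o(1)}$.
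\end{abstract}

\section{Introduction}\label{sec:intro}

A recurring theme in extremal graph theory is to decide which results survive when the complete host graph is replaced by a random one. We study this question for weak saturation, a notion due to Bollob\'as \cite{Bol}. Let $H$ be a non-empty graph. A spanning subgraph $G$ of a graph $\Gamma$ is \emph{weakly $H$-saturated in $\Gamma$} if the edges of $E(\Gamma)\setminus E(G)$ can be listed as $e_1,e_2,\ldots$ so that each $e_i$ lies in a copy of $H$ in $G+\{e_1,\ldots,e_i\}$. The \emph{weak saturation number} $\wsat(\Gamma,H)$ is the least number of edges of such a subgraph,\footnote{Some authors also require $G$ to be $H$-free. The number is unchanged, since a minimum $G$ is always $H$-free.} and we write $\wsat(n,H)$ for $\wsat(K_n,H)$. In 1985, Alon \cite{Alon} used subadditivity to show that $\wsat(n,H)=w_Hn+o(n)$ for some constant $w_H$, and Tuza \cite{Tuza} later conjectured that the error term is $O(1)$. The possible values of $w_H$ were studied by Terekhov and Zhukovskii \cite{TZ1} and by Ascoli and He \cite{AH}. Li, Ma and Xie \cite{LMX} extended Alon's theorem to weak rainbow saturation.

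Weak saturation in the binomial random graph $\Gnp$ was first considered by Kor\'andi and Sudakov \cite{KS}. They proved that for every constant $p\in(0,1)$ and every $t\ge3$, whp\footnote{That is, with probability tending to $1$ as $n\to\infty$.} $\wsat(\Gnp,K_t)=\wsat(n,K_t)$. This phenomenon is known as \emph{stability}; see \cite{BMTZ} for smaller $p$ and \cite{DHKSZ} for hypergraphs. Kalinichenko and Zhukovskii \cite{KZ} proved stability for a class of graphs that includes all complete bipartite graphs, and made the following conjecture.

\begin{conjecture}[\cite{KZ}]\label{conj}
For every graph $H$ and every constant $p\in(0,1)$, whp $\wsat(\Gnp,H)=\wsat(n,H)$.
\end{conjecture}

Kalinichenko, Miralaei, Mohammadian and Tayfeh-Rezaie \cite{KMMT} proved the asymptotic version: for every $H$ and every constant $p$, whp $\wsat(\Gnp,H)=(1+o(1))\wsat(n,H)$. They also confirmed the conjecture whenever $\wsat(n,H)=(\delta(H)-1)n+O(1)$, and in that case they obtained stability for all $p\ge n^{-\varepsilon}$, where $\varepsilon=\varepsilon(H)>0$. The conjecture is discussed further in \cite[Section~4]{TZ2}.

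In this paper, we show that Conjecture~\ref{conj} is false for every $p$, and that it fails by an almost linear amount.

\begin{theorem}\label{th:main}
There exist a connected graph $F$ and a constant $\varepsilon>0$ such that, for $n^{-\varepsilon}\le p\le 1-n^{-\varepsilon}$, whp
$$\wsat(\Gnp,F)-\wsat(n,F)=\Theta\left(\frac{n}{\log_{1/p}n}\right).$$
In particular, the difference is $\Theta(n/\log n)$ whp for every constant $p\in(0,1)$.
\end{theorem}

Our graph satisfies $\wsat(n,F)=w_Fn+O(1)$. The second result says that no graph with this property has a difference of larger order. It also determines how small $p$ can be in the asymptotic theorem of \cite{KMMT}.

\begin{theorem}\label{th:general}
The following statements hold.
\begin{itemize}
\item[{\rm (i)}] Let $H$ be a non-empty graph with $\wsat(n,H)=w_Hn+O(1)$. Then there exists $\varepsilon>0$ such that, for $n^{-\varepsilon}\le p\le 1-n^{-\varepsilon}$, whp $\wsat(\Gnp,H)=\wsat(n,H)+O(n/\log_{1/p}n)$.
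\item[{\rm (ii)}] Let $n^{-1/2}\le p\le 1/2$. Then every non-empty graph $H$ satisfies $\wsat(\Gnp,H)=\wsat(n,H)+o(n)$ whp if and only if $p=n^{-o(1)}$.
\end{itemize}
\end{theorem}

Our starting point is the gluing idea of \cite{Alon,LMX}: two weakly saturated graphs can be merged at a constant price, by completely joining two bounded sets of vertices. As in \cite{KMMT}, upper bounds follow by partitioning the host into cliques and gluing optimal graphs placed on them. The main work is to find a graph $F$ for which the price has to be paid again for every clique, up to a constant factor. For our $F$, a cheap weakly saturated graph consists mostly of bounded blocks arranged in binary trees, and a tree without defects can be completed only if the host contains a complete bipartite graph of comparable order.

The paper is structured as follows. Section~\ref{sec:pre} contains the gluing lemma, the properties of random graphs that we need, and the construction of $F$. In Section~\ref{sec:proof}, we derive Theorems~\ref{th:main} and \ref{th:general} from a deterministic statement about $F$, which we then prove. Section~\ref{sec:conclu} gives a further consequence and two questions.

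\section{Preliminaries}\label{sec:pre}

We first fix some notation. We write $e(G)$ for the number of edges of $G$, $\delta(G)$ for its minimum degree, and $G[U]$ for the subgraph induced by $U$. An edge \emph{leaves} a set if exactly one of its ends lies in that set. When the pattern graph is clear, we say that an edge \emph{can be added} if adding it to the current graph completes a copy of the pattern containing it.

The next lemma is the form of the gluing argument that we use. Related arguments appear in \cite{KMMT}, and a small set playing the role of $W$ appears in \cite[Section~4]{TZ2}.

\begin{lemma}\label{le:glue}
Let $H$ be a non-empty graph on $h$ vertices, and let $V_1,\ldots,V_k$ be a partition of $V(\Gamma)$ into cliques. Suppose that $W\subseteq V(\Gamma)$ is such that the common neighborhood of any set of at most $h+2$ vertices contains an $h$-clique inside $W$. Then
$$\wsat(|V(\Gamma)|,H)\le\wsat(\Gamma,H)\le\sum_{i=1}^k\wsat(|V_i|,H)+h^2k+|W|^2.$$
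\end{lemma}

\begin{proof}
An edge can be added whenever its ends have an $h$-clique in their current common neighborhood. Thus $\Gamma$ is weakly $H$-saturated in the complete graph, which gives the lower bound.

For each $i$, choose $A_i\subseteq V_i$ of size $\min\{h,|V_i|\}$ and an $h$-clique $L_i\subseteq W$ in the common neighborhood of $A_i$. Start with a minimum weakly $H$-saturated graph on each $V_i$, all edges of $\Gamma[W]$, and all edges between $A_i$ and $L_i$ for each $i$. First complete every $V_i$.

Call a vertex \emph{ready} if all its $\Gamma$-edges to $W$ are present. The vertices of $W$ are ready. Suppose that, in the current graph, $v$ is completely joined to an $h$-clique $L$ of ready vertices. Given $u\in W$ with $uv\in E(\Gamma)$, take an $h$-clique $L'\subseteq W$ in the common $\Gamma$-neighborhood of $L\cup\{u,v\}$. We can add the edges from $v$ to $L'$ using $L$, and then add $uv$ using $L'$. Hence $v$ can be made ready. Apply this to the vertices of $A_i$ with $L=L_i$, and then to the rest of $V_i$ with $L=A_i$. Once all vertices are ready, each remaining edge of $\Gamma$ can be added using a clique in $W$.
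\end{proof}

\begin{lemma}\label{le:random}
Fix $h\ge2$ and put $\varepsilon=1/(20h^2)$. Let $\Gamma=\Gnp$ and $\ell=\log_{1/p}n$.
\begin{itemize}
\item[{\rm (i)}] If $n^{-1/2}\le p<1$, then whp $\delta(\Gamma)\ge\sqrt n/2$ and $\Gamma$ is $K_{m,m}$-free for $m=\lceil3\ell\rceil$.
\item[{\rm (ii)}] If $n^{-\varepsilon}\le p\le1-n^{-\varepsilon}$, then whp $\Gamma$ satisfies the hypotheses of Lemma~\ref{le:glue} with $k\le5n/\ell$ and $|W|^2\le n/\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The degree bound follows from Chernoff's inequality. The expected number of copies of $K_{m,m}$ is at most $n^{2m}p^{m^2}\le n^{-m}$.

(ii) Note that $\ell\le n^{\varepsilon}\ln n$. Let $W$ be the union of $\lceil n^{1/4}\rceil$ fixed disjoint $h$-sets. Given a set $S$ of at most $h+2$ vertices, each of these $h$-sets that avoids $S$ is a clique completely joined to $S$ with probability at least $p^{3h^2}\ge n^{-3/20}$, independently of the others. All of them fail with probability $\exp(-\Omega(n^{1/10}))$, and we take a union bound over $S$.

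Let $q=\lceil\ell/4\rceil$, so that $p^{q-1}\ge n^{-1/4}$. While at least $\sqrt n$ vertices remain, take $q$ disjoint groups of $\lceil n^{1/3}\rceil$ of them. From each group in turn, pick a vertex adjacent to all vertices picked from the previous groups, and then remove the resulting clique. A successful round exposes only pairs meeting the removed clique. Each round therefore fails with conditional probability at most $q\exp(-n^{1/12})$, and whp none fails. Taking the remaining vertices as singletons gives $k\le n/q+\sqrt n\le5n/\ell$.
\end{proof}

Next, we construct the graph $F$. Placing several small patterns in one graph, with a large clique to host those not in use, is a device found in \cite{AH}.

Let $s=10^6$, and let $B$ be the graph on $s$ vertices whose complement is the disjoint union of $K_{2,100},K_{2,200},\ldots,K_{2,1200}$ and isolated vertices. This complement has $15600$ edges and maximum degree $1200$. The side of size two of $K_{2,100j}$ is the $j$th \emph{port} of $B$. Exchanging the two vertices of a port is an automorphism of $B$. We name the twelve ports
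$$\underbrace{\pt u,\ \pt l,\ \pt r,\ \pt d_0,\ \pt d_1,\ \pt t,\ \pt t'}_{\text{\emph{link ports}}},\qquad
\underbrace{\pt a,\ \pt a',\ \pt b,\ \pt b'}_{\text{\emph{signal ports}}},\qquad
\underbrace{\pt o}_{\text{\emph{anchor port}}}.$$
The $s-10$ vertices outside the signal and anchor ports are called \emph{tame}. Put
$$w=\frac{e(B)+15/2}{s},\qquad\text{so that}\qquad w<\frac{s-1}{2}.$$

A \emph{cell} is a copy of $B$, and $x[\alpha]$ denotes the port $\alpha$ of a cell $x$. A \emph{bundle} is the set of four edges between two disjoint pairs of vertices. For disjoint cells $x,y$ and $j\in\{0,1\}$, we use the following bundles.
\begin{center}
\begin{tabular}{c|ccccc}
Bundle & $D_j(x,y)$ & $N(x,y)$ & $T(x,y)$ & $P(x,y)$ & $R(x,y)$\\ \hline
Ports & $x[\pt d_j],\,y[\pt u]$ & $x[\pt r],\,y[\pt l]$ & $x[\pt t],\,y[\pt t']$ & $x[\pt a],\,y[\pt a']$ & $x[\pt b],\,y[\pt b']$
\end{tabular}
\end{center}
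Bundles of the kinds $D_0,D_1,N,T$ are called \emph{links}. We abbreviate the pair $D_0(x,x_0)$, $D_1(x,x_1)$ to $D(x)$.

Let $Q$ be a large clique, with at least $4s+2$ vertices. A port is \emph{grounded} if a bundle joins it to two vertices of $Q$. A \emph{gadget} consists of disjoint cells outside $Q$, some bundles called its \emph{premises}, and at most one more edge called its \emph{output}. There are five \emph{basic} gadgets, which have no output: a single cell, and, for each of the four kinds of link, two cells joined by that link. The other gadgets are listed in Table~\ref{tab}. In (G5) and (G6), we call $x$ the \emph{central cell}. It has bundles at exactly five ports, all of which are link ports.

\begin{table}[htbp]
\centering
\begin{tabular}{l|l|l}
\hline
Gadget & Premises & Output\\ \hline
(G1) & $D(x)$ & one edge of $P(x_0,x_1)$\\
(G2) & $D(x)$, $R(x_0,x_1)$, $P(x,y)$ & one edge of $P(x_j,y)$\\
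(G2$'$) & $D(x)$, $R(x_0,x_1)$, $P(y,x)$ & one edge of $P(y,x_j)$\\
(G3) & $T(x,x')$, $T(y,y')$, $P(x,y)$ & one edge of $R(x,y)$\\
(G4) & $D(x)$, $R(x_0,y)$, $R(x_1,y)$ & one edge of $R(x,y)$\\
(G4$'$) & $D(x)$, $R(y,x_0)$, $R(y,x_1)$ & one edge of $R(y,x)$\\ \hline
(G5) & $D(x)$, $N(x,y)$, $D_0(y,y_0)$, $N(x_0,x_1)$, $N(x_1,y_0)$, & one edge from $v$ to $Q$\\
 & $R(x_0,x_1)$; $x[\pt u]$ and $x[\pt l]$ grounded & \\
(G6) & $N(x,y)$, $T(x,y)$; $x[\pt u]$, $x[\pt l]$ and $x[\pt t']$ grounded & one edge from $v$ to $Q$\\ \hline
\end{tabular}
\caption{The gadgets with an output. There is one version of (G2) and (G2$'$) for each $j\in\{0,1\}$, and one version of (G5) and (G6) for each vertex $v$ of $x$ outside $x[\pt o]$. Different symbols denote different cells, except that (G3) has two further versions, one with $x'=y$ and one with $y'=x$.}
\label{tab}
\end{table}

The graph $F$ consists of $Q$ and one copy of every gadget, on pairwise disjoint cells. In addition, each cell sends one \emph{anchor edge} from a vertex of its anchor port to $Q$. Distinct anchor edges, outputs and grounded bundles use distinct vertices of $Q$. Clearly $F$ is connected. We call $Q$ and the cells the \emph{parts} of $F$, and we put $f=|V(F)|$.

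Informally, the links $D_0$ and $D_1$ join a node of a binary tree to its children, $N$ joins it to the next node, and $T$ marks the leaves. A bundle $P(x,y)$ is a request to join all leaves below $x$ to all leaves below $y$, and $R(x,y)$ reports that this has been done. By (G2) and (G2$'$), a request passes down through $x$ only after the two subtrees of $x$ have been joined to each other. This stops a subtree from receiving help from outside.

\begin{lemma}\label{le:use}
Suppose that a graph contains a clique $K$ with $|K|\ge f$ and some pairwise disjoint cells outside $K$. Call a vertex outside $K$ \emph{absorbed} if it is adjacent to all of $K$. With pattern $F$ and a complete host, we can add edges so as to do the following.
\begin{itemize}
\item[{\rm (i)}] Join any two absorbed vertices, absorb all anchor ports, and complete any link of which three edges are present.
\item[{\rm (ii)}] Suppose that some of the cells carry the premises of a gadget in Table~\ref{tab}, with the grounded bundles ending in disjoint pairs of absorbed vertices outside these cells. Then we can add the whole bundle named in the output or, for {\rm (G5)} and {\rm (G6)}, absorb the central cell.
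\end{itemize}
\end{lemma}

\begin{proof}
An edge between absorbed vertices completes a clique of order greater than $f$, so we may keep the absorbed vertices pairwise adjacent. In all other cases we embed $F$ by mapping one gadget onto the given cells, the ends of its grounded bundles onto the given pairs, and everything else into $K$. The single-cell gadget, with its anchor edge as the new edge, joins either vertex of an anchor port to any vertex of $K$. After this, all anchor edges are available, and the other basic gadgets complete the links. For (ii), the new edge is the output. By exchanging vertices within ports, we can take it to be any edge of the required bundle. In (G5) and (G6), we use the version for each $v$, and the end in $Q$ can be mapped to any vertex of $K$.
\end{proof}

\section{Proofs of Theorems~\ref{th:main} and \ref{th:general}}\label{sec:proof}

Both theorems rest on the following deterministic result.

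\begin{theorem}\label{th:det}
There are constants $c,C>0$ such that the following statements hold.
\begin{itemize}
\item[{\rm (i)}] $\wsat(n,F)\le wn+C$ for every $n\ge1$.
\item[{\rm (ii)}] If $\Gamma$ is a $K_{m,m}$-free graph on $n$ vertices with $\delta(\Gamma)\ge4s$, then $\wsat(\Gamma,F)\ge wn+cn/m$.
\end{itemize}
\end{theorem}

Taking $\Gamma=K_n$ and $m=n$ shows that $\wsat(n,F)=wn+O(1)$. We first deduce the main results.

\begin{proof}[\bf Proof of Theorem~\ref{th:general}]
Let $h=|V(H)|$, and let $\varepsilon$ and $\ell$ be as in Lemma~\ref{le:random}. Suppose that $\wsat(k,H)\le ak+b$ for all $k\ge1$, where $b\ge0$. For $n^{-\varepsilon}\le p\le1-n^{-\varepsilon}$, Lemmas~\ref{le:glue} and \ref{le:random}~(ii) show that whp
$$\wsat(n,H)\le\wsat(\Gnp,H)\le an+(5b+5h^2+1)n/\ell.$$
Taking $a=w_H$ proves (i). For an arbitrary $H$, Alon's theorem allows any $a>w_H$ with a suitable $b$. If $p=n^{-o(1)}$, then $\ell\to\infty$, and the ``if'' direction of (ii) follows. Otherwise $\ell$ is bounded along a subsequence. Along it, Lemma~\ref{le:random}~(i) and Theorem~\ref{th:det} give $\wsat(\Gnp,F)-\wsat(n,F)=\Omega(n)$ whp.
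\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:main}]
The upper bound is Theorem~\ref{th:general}~(i). By Lemma~\ref{le:random}~(i) and Theorem~\ref{th:det}, whp the difference is at least $cn/\lceil3\ell\rceil-C$, where $\ell=\log_{1/p}n$. This is $\Omega(n/\ell)$, since $1\le\ell\le n^{\varepsilon}\ln n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:det}~(i)]
We may assume that $n$ is large. Partition the vertices into a clique $K$ with $f\le|K|<f+2s$ and cells $X_1,\ldots,X_{2k+2}$. Include three of the four edges of each of the links
\begin{gather*}
D_j(X_i,X_{2i+j})\quad(1\le i\le k,\ j\in\{0,1\}),\\
N(X_i,X_{i+1})\quad(1\le i\le2k+1),\qquad T(X_i,X_{i+1})\quad(k+1\le i\le2k+1),
\end{gather*}
and join $X_1,X_k,X_{k+1},X_{2k+2}$ completely to $K$. There are $5k+2$ links, so the graph has $2k\,e(B)+15k+O(1)=wn+O(1)$ edges. By Lemma~\ref{le:use}~(i), we can complete all links. View $X_1,\ldots,X_{2k+1}$ as a binary tree in which $X_i$ has children $X_{2i},X_{2i+1}$ for $i\le k$. Call such an $X_i$ \emph{certified} once $R(X_{2i},X_{2i+1})$ is present.

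Suppose that $X$ and $Y$ are roots of disjoint subtrees in which all non-leaves are certified, and that $P(X,Y)$ is present. Then $R(X,Y)$ can be added, by induction on the total size of the two subtrees. Indeed, if $X$ and $Y$ are both leaves, we use (G3). If $X$ is not a leaf, we use (G2), then the induction hypothesis for both children of $X$, and then (G4). If $Y$ is not a leaf, we use (G2$'$) and (G4$'$) in the same way. Together with (G1), this lets us certify $X_k,X_{k-1},\ldots,X_1$ in turn.

Finally, absorb the remaining cells in increasing order of index. When we reach $X_i$, the cells $X_{\lfloor i/2\rfloor}$ and $X_{i-1}$ are absorbed and supply the ends of the grounded bundles. For $2\le i\le k-1$, use (G5) with $(x,y,x_0,x_1,y_0)=(X_i,X_{i+1},X_{2i},X_{2i+1},X_{2i+2})$. For $k+2\le i\le2k+1$, use (G6) with $(x,y)=(X_i,X_{i+1})$. All missing edges now join absorbed vertices and can be added.
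\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{th:det}~(ii).}
Let $G$ be weakly $F$-saturated in $\Gamma$, with ordering $e_1,e_2,\ldots$, and put $G_0=G$ and $G_i=G+\{e_1,\ldots,e_i\}$. For each $i\ge1$, fix an embedding of $F$ in $G_i$ whose image $F_i$ contains $e_i$. The embedding defines the parts, ports, bundles and gadgets of $F_i$. Every part has at least $s$ vertices, and each of its vertices is adjacent in $F_i$ to all but at most $1200$ of the others.

We group the vertices by their first appearance, as in \cite{TZ1,AH}. A vertex is \emph{new at step $i$} if it lies in $F_i$ and in no earlier copy. Every edge of $F_i$ at such a vertex, other than $e_i$, belongs to $G$. For each $i$ and each part of $F_i$, the vertices of that part which are new at step $i$ form a \emph{piece}, provided there are any. Each vertex that lies in no $F_i$ is a piece by itself. The pieces partition $V(\Gamma)$, and each has at most $f$ vertices. A piece arising at step $i$ is a \emph{block} if it is a whole cell of $F_i$, and it inherits the copy of $B$ and the ports of that cell. All other pieces are \emph{fragments}.

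We may assume that $G$ contains the whole copy of $B$ on every block, by an exchange like the rotations of \cite{AH}. Suppose that a block arises at step $i$ and contains $e_i$. Its anchor edge $g$ belongs to $G$ and to no earlier copy. Replace $G$ by $G-g+e_i$, and add $g$ at step $i$ instead of $e_i$. This changes neither $e(G)$ nor any $F_j$, and it removes no edge inside a block.

For a piece $S$, let $\partial(S)$ be the number of edges of $G$ leaving $S$. For a block $X$, let $\xi(X)=e(G[X])-e(B)$, and call $X$ \emph{light} if $\xi(X)+\partial(X)<40$. Let $\tau(X)$ be the first $i$ such that $X$ is the vertex set of a central cell of $F_i$, with $\tau(X)=\infty$ if there is none.

A pair of vertices is \emph{critical} for $X$ if it is a non-edge of the copy of $B$ on $X$, or if it joins a tame vertex of $X$ to a vertex outside $X$. A critical pair contains a tame vertex of $X$ and has at most one end in a port of $X$. If $yv$ is critical and $\{v,v'\}$ is a port of $X$, then $yv'$ is also critical, and we call $yv$ and $yv'$ \emph{twins}.

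\begin{claim}\label{cl:rigid}
Let $X$ be a light block. Then $\tau(X)<\infty$, and the following hold.
\begin{itemize}
\item[{\rm (a)}] If $i\le\tau(X)$ and a part of $F_i$ contains a tame vertex of $X$, then this part is a cell with the same vertex set and the same ports as $X$.
\item[{\rm (b)}] If $i<\tau(X)$ and $e_i$ is critical for $X$, then $e_i$ has a twin in $G$. If moreover $e_i$ leaves $X$, then it lies in a bundle of $F_i$ at a link port of $X$.
\end{itemize}
\end{claim}

\begin{proof}
We prove (a) and (b) by induction on $i$. By (b) for the earlier steps, $G_i$ has at most $2\cdot39+1<80$ critical edges. Let a part $Y$ of $F_i$ contain a tame vertex of $X$. This vertex has at least $s-1201$ neighbors in $Y$, of which at least $s-1300$ are tame vertices of $X$. A vertex of $Y\setminus X$ would be adjacent to at least $s-2500>80$ of them, which is impossible. Thus $Y\subseteq X$, and so $Y$ is a cell with vertex set $X$. In $G_i$, a vertex of the $j$th port of $X$ has at least $100j-80$ non-neighbors in $X$. It therefore lies in a port of $Y$ of index at least $j$. Taking $j=12,11,\ldots,1$ in turn shows that the ports agree. This proves (a).

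Now let $i<\tau(X)$ and let $e_i$ be critical. By (a), $X$ is a cell of $F_i$, and it is not central. If $e_i$ lies inside $X$, then its twin lies in $F_i$, because exchanging the vertices of a port is an automorphism of $B$. If $e_i$ leaves $X$, then by the construction of $F$ it lies in a bundle at a link port, and again its twin lies in $F_i$. So the twin belongs to $G_{i-1}$. If it were $e_j$ for some $j<i$, then (b) at step $j$ would give $e_i\in E(G)$. Hence it belongs to $G$, proving (b).

If $\tau(X)=\infty$, then by (b) the graph $\Gamma$ has fewer than $80$ critical edges, contrary to $\delta(\Gamma)\ge4s$.
\end{proof}

A light block $X$ is \emph{internal} if it is the central cell of a gadget (G5) in $F_{\tau(X)}$, and it is a \emph{leaf} otherwise. The five ports at which it has bundles in $F_{\tau(X)}$ are its \emph{active} ports. They are $\pt u,\pt l,\pt r,\pt d_0,\pt d_1$ for an internal block and $\pt u,\pt l,\pt r,\pt t,\pt t'$ for a leaf.

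If a fragment $S$ arises from a part $Y$ of $F_i$, we say that $S$ \emph{owns} those edges of $F_i$ between $S$ and $Y\setminus S$ that belong to $G$. An edge has at most one owner, since the owner contains the end that appears later.

\begin{claim}\label{cl:three}
At each active port of a light block $X$ there is a bundle leaving $X$ that contains three edges of $G$ with no owner.
\end{claim}

\begin{proof}
Take the first $i$ such that $X$ is a cell of $F_i$ with a bundle at this port. Then $i\le\tau(X)$. By Claim~\ref{cl:rigid}~(b), no edge leaving $X$ at this port was added before step $i$, so three edges of the bundle belong to $G$. If one of them had an owner, it would lie inside a part of some $F_j$ with $j\le i$. This contradicts Claim~\ref{cl:rigid}~(a).
\end{proof}

Thus $\partial(X)\ge15$ for every light block. Call a block \emph{clean} if $\xi(X)=0$ and $\partial(X)=15$. Two pieces are \emph{adjacent} if an edge of $G$ joins them. A piece is \emph{good} if every piece at distance at most two from it, including itself, is a clean block. The other pieces are \emph{bad}, and $\beta$ denotes their number.

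\begin{claim}\label{cl:charge}
$\beta\le2560\,(e(G)-wn)$.
\end{claim}

\begin{proof}
Each edge of $G$ distributes one unit of charge. An edge inside a piece gives it all to that piece. An owned edge gives $3/4$ to its owner and $1/4$ to the piece at its other end. Every other edge gives $1/2$ to the piece at each end. Let $\sigma(S)$ be the charge received by $S$ minus $w|S|$, so that $\sum_S\sigma(S)=e(G)-wn$. We show that $\sigma(S)\ge0$ for clean blocks and that
\begin{equation}\label{eq:surplus}
\sigma(S)\ge\frac{1+\partial(S)}{160}\qquad\text{for all other pieces.}
\end{equation}

If $S$ is a light block, Claim~\ref{cl:three} gives $\sigma(S)\ge\xi(S)+(\partial(S)-15)/4\ge0$. Unless $S$ is clean, this is at least $1/4\ge(1+\partial(S))/160$. If $S$ is a block that is not light, then $\sigma(S)\ge\xi(S)+\partial(S)/4-15/2\ge(\xi(S)+\partial(S))/16$, which implies \eqref{eq:surplus}.

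Suppose that $S$ arises from the clique $Q$ of some $F_i$, or is a vertex lying in no $F_i$. Every vertex of $S$ has degree at least $4s$ in $G$. The charge of $S$ is at least a quarter of its degree sum, and hence at least $s|S|/2+\partial(S)/8$. So $\sigma(S)\ge1/2+\partial(S)/8$.

Finally, let $S$ be a fragment arising from a cell $Y$ of $F_i$. Let $F_i$ have $\mu$ edges inside $S$ and $\nu$ edges between $S$ and $Y\setminus S$. All but at most one of these belong to $G$, so the charge of $S$ is at least $\mu+\nu/2-1+\partial(S)/4$. Counting degrees in $B$ gives $\mu+\nu/2\ge(s-1)|S|/2-15600$. Since $S$ is a non-empty proper subset of $Y$, we also have $\partial(S)\ge\nu-1\ge s-15602$. Therefore $\sigma(S)\ge\partial(S)/4-15601\ge1+\partial(S)/8$. This proves \eqref{eq:surplus}.

A clean block is adjacent to at most $15$ pieces. Hence $\beta\le16\sum_S(1+\partial(S))$, where the sum is over the pieces that are not clean blocks. The claim follows.
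\end{proof}

We next describe how the clean blocks fit together. By Claim~\ref{cl:three}, the edges of $G$ leaving a clean block consist of three edges of one bundle at each active port. Two ports of distinct clean blocks are \emph{matched} if $G$ has three edges between them. Each port is matched with at most one other port.

\begin{claim}\label{cl:links}
Let $X$ and $Y$ be distinct clean blocks.
\begin{itemize}
\item[{\rm (a)}] Suppose that $i\le\tau(X)$ and that $X$ is a cell of $F_i$ with a bundle at a link port $\alpha$. Then $\alpha$ is active, and the bundle contains the three edges of $G$ leaving $X$ there. If also $X[\alpha]$ is matched with $Y[\gamma]$ and $i\le\tau(Y)$, then $Y$ is a cell of $F_i$ and the bundle ends at its port $\gamma$.
\item[{\rm (b)}] Suppose that $\tau(X)\le\tau(Y)$ and that an edge $g$ of $G$ joins $X$ and $Y$. Then $\tau(X)<\tau(Y)$, and $g$ joins matched ports and lies in one of $D_0(X,Y)$, $D_1(X,Y)$, $N(X,Y)$, $T(X,Y)$.
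\end{itemize}
\end{claim}

\begin{proof}
(a) Both vertices at the far end of the bundle have a neighbor in $X[\alpha]$ in $G_{i-1}$, and hence, by Claim~\ref{cl:rigid}~(b), in $G$. This gives the first assertion. The second follows from Claim~\ref{cl:rigid}~(a) applied to $Y$.

(b) By (a), the edge $g$ lies in a bundle at the central cell $X$ of $F_{\tau(X)}$, and this bundle contains three edges of $G$. The end of $g$ in $Y$ is tame. By Claim~\ref{cl:rigid}~(a), $Y$ is a cell of $F_{\tau(X)}$, so the bundle is not grounded. According to Table~\ref{tab}, it is one of the four stated links. If $\tau(X)=\tau(Y)$, the same would hold with $X$ and $Y$ exchanged. This is impossible, as $\{\pt d_0,\pt d_1,\pt r,\pt t\}$ and $\{\pt u,\pt l,\pt t'\}$ are disjoint.
\end{proof}

If $X[\pt d_j]$ is matched with $Y[\pt u]$, we write $Y=X_j$ and call $Y$ the \emph{$j$-child} of $X$ and $X$ the \emph{parent} of $Y$. If $X[\pt r]$ is matched with $Y[\pt l]$, we write $Y=X^+$. In both cases $\tau(X)<\tau(Y)$, by Claim~\ref{cl:links}~(b). A block has at most one parent, its two children are distinct, and the map $X\mapsto X^+$ is injective.

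\begin{claim}\label{cl:local}
Every good block $X$ has a parent, and $X^+$ exists and is internal if and only if $X$ is internal. If $X$ is good and internal, then it has both children, and $(X_0)^+=X_1$ and $(X_1)^+=(X^+)_0$.
\end{claim}

\begin{proof}
All pieces adjacent to $X$ are clean, so by Claim~\ref{cl:links}~(b) each active port of $X$ is matched with a port of the appropriate name. This gives the parent, $X^+$ and, if $X$ is internal, the children. Consider the gadget of $F_{\tau(X)}$ with central cell $X$. By Claim~\ref{cl:links}~(a), its cell $y$ is $X^+$. If $X$ is a leaf, then $y$ has a bundle at $\pt t'$, so $X^+$ is a leaf. If $X$ is internal, then $y$ has a bundle at $\pt d_0$, so $X^+$ is internal. In this case $(X^+)_0$ exists, since all pieces adjacent to $X^+$ are clean. Claim~\ref{cl:links}~(a) now identifies $x_0,x_1,y_0$ with $X_0,X_1,(X^+)_0$, and shows that each of $N(x_0,x_1)$ and $N(x_1,y_0)$ contains three edges of $G$.
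\end{proof}

Call a good leaf \emph{perfect of height $0$}. Call a good internal block \emph{perfect of height $k$} if both its children are perfect of height $k-1$. The next claim is the heart of the proof.

\begin{claim}\label{cl:biclique}
If some block $Z$ is perfect of height $k\ge1$, then $\Gamma$ contains $K_{2^k,2^k}$.
\end{claim}

\begin{proof}
Let $\cT$ be the set of proper descendants of $Z$. Two blocks of $\cT$ are \emph{incomparable} if their subtrees are disjoint. An incomparable pair $(X,Y)$ is \emph{full} if $P(X',Y')\subseteq E(\Gamma)$ for every leaf $X'$ in the subtree of $X$ and every leaf $Y'$ in the subtree of $Y$. The subtrees of $Z_0$ and $Z_1$ have $2^{k-1}$ leaves each, so it suffices to show that $(Z_0,Z_1)$ is full.

A \emph{signal edge} is an edge that leaves a block of $\cT$ at a signal port. The graph $G$ has no signal edges, whereas $F_{\tau(Z)}$ contains $R(Z_0,Z_1)$. Let $i^*\le\tau(Z)$ be the first step at which an edge of $R(Z_0,Z_1)$ is added. We prove the following statement for $0\le i\le i^*$; the case $i=i^*$ gives the claim.
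\begin{itemize}
\item[$(*_i)$] Every signal edge of $G_i$ lies in $P(X,Y)$ for an incomparable pair $X,Y\in\cT$, or in $R(X,Y)$ for a full pair $(X,Y)$ in $\cT$.
\end{itemize}
The case $i=0$ is trivial. Assume $(*_{i-1})$, where $1\le i\le i^*$, and suppose that $e_i$ is a signal edge. Note that $i\le\tau(Z)<\tau(X)$ for all $X\in\cT$.

We first show that a part $U$ of $F_i$ containing a vertex $v$ of a signal port of $X\in\cT$ must be the cell $X$, with the same ports. Otherwise, by Claim~\ref{cl:rigid}~(a), $U$ contains no tame vertex of $X$. Then $v$ has at least $s-1300$ neighbors in $U\setminus X$ in $G_{i-1}$. By $(*_{i-1})$, these neighbors lie in signal ports of blocks of $\cT$, all with the same name. Again by $(*_{i-1})$, no edge of $G_{i-1}$ joins two such ports. So these neighbors induce a subgraph of $G_i$ of maximum degree at most $2$, which is impossible inside a part.

Every premise of $F_i$ has an edge in $G_{i-1}$. The preceding paragraph and $(*_{i-1})$ therefore give the first of the following two facts, and Claim~\ref{cl:links}~(a) gives the second.
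\begin{itemize}
\item[(A)] If $P(x,y)$ or $R(x,y)$ is a premise of $F_i$ and one of $x,y$ belongs to $\cT$, then both do, and they are incomparable. In the case of $R(x,y)$, the pair $(x,y)$ is full.
\item[(B)] If $F_i$ has the premises $D(x)$ and one of $x,x_0,x_1$ belongs to $\cT$, then $x$ is an internal block of $\cT\cup\{Z\}$ with $0$-child $x_0$ and $1$-child $x_1$.
\end{itemize}
If $e_i$ lies in a premise, then $(*_i)$ follows from (A). No block of $\cT$ is central in $F_i$, so otherwise $e_i$ is the output of one of the first six gadgets of Table~\ref{tab}, and at least one of the two cells that it joins belongs to $\cT$. The cases (G2$'$) and (G4$'$) are symmetric to (G2) and (G4).

\emph{Case} (G1). By (B), $x_0$ and $x_1$ are siblings in $\cT$, so they are incomparable.

\emph{Case} (G2). If $y\in\cT$, then $x\in\cT$ by (A). If $x_j\in\cT$, then $x\in\cT\cup\{Z\}$ by (B). Here $x\ne Z$, since otherwise the premise $R(x_0,x_1)$ would put an edge of $R(Z_0,Z_1)$ in $G_{i-1}$, contrary to $i\le i^*$. So in either case $x\in\cT$. By (A) and (B), $y$ lies in $\cT$ and is incomparable with $x$, and hence with its child $x_j$.

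\emph{Case} (G3). By (A), $x$ and $y$ are incomparable blocks of $\cT$. Both have a bundle at $\pt t$, so both are leaves by Claim~\ref{cl:links}~(a). The premise $P(x,y)$ lies in $\Gamma$, so $(x,y)$ is full.

\emph{Case} (G4). By (A) and (B), the pairs $(x_0,y)$ and $(x_1,y)$ are full, and $x_0,x_1$ are the children of $x\in\cT\cup\{Z\}$. As $y\in\cT$ is incomparable with both children, we have $x\ne Z$, and $y$ is incomparable with $x$. Thus $(x,y)$ is full.

This establishes $(*_i)$ and proves the claim.
\end{proof}

\begin{claim}\label{cl:count}
The number of pieces is at most $76m\beta$.
\end{claim}

\begin{proof}
Since $\Gamma$ has an edge, $m\ge2$. Let $k=\lceil\log_2m\rceil$. By Claim~\ref{cl:biclique}, every perfect block has height less than $k$.

Form a rooted forest on all pieces by joining each good internal block to its two children. Its terminal nodes are the good leaves and the bad pieces. A good root has a bad parent by Claim~\ref{cl:local}, so there are at most $2\beta$ good roots. For a node $X$, let $\lambda(X)$ and $\rho(X)$ be the lengths of the paths from $X$ to a terminal node that use only $0$-children and only $1$-children, respectively.

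Given a good internal block $X$, start from $(U,V)=(X_0,X_1)$, and replace $(U,V)$ by $(U_1,V_0)$ as long as both $U$ and $V$ are good and internal. By Claim~\ref{cl:local}, we have $V=U^+$ throughout. If both members of the final pair are good, then both are leaves, and so
\begin{equation}\label{eq:seam}
\rho(X_0)=\lambda(X_1).
\end{equation}
Otherwise we \emph{mark} $X$. The final pair determines $X$, which is its lowest common ancestor, and a bad block belongs to at most two pairs of the form $(U,U^+)$. So at most $2\beta$ blocks are marked in this way. We also mark all bad pieces.

Call a node \emph{pure} if its subtree contains no marked node. By \eqref{eq:seam} and induction, a pure node is perfect, so its subtree has fewer than $2^k$ nodes. An impure node with no impure child is marked. Hence at most $3\beta$ nodes have two impure children. Call these nodes and the marked nodes \emph{special}; there are at most $6\beta$ of them. Every other impure node satisfies \eqref{eq:seam} and has exactly one impure child. Such nodes form at most $6\beta$ descending paths, each ending just above a special node.

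Let $X$ lie on one of these paths, and suppose that its impure child is $X_0$. Then $X_1$ is perfect of height $\rho(X_1)=\lambda(X_1)=\rho(X_0)$. Thus $\lambda(X)=\lambda(X_0)+1$ and $\rho(X)=\rho(X_0)+1$. The case of an impure $X_1$ is symmetric. So both $\lambda$ and $\rho$ strictly decrease down the path. A pure $0$-child of $X$ has height $\lambda(X)-1$, and a pure $1$-child has height $\rho(X)-1$. Each height therefore occurs at most twice among the pure children along the path. Consequently, the path and the subtrees of these children have at most $2\sum_{j=0}^{k-1}2^{j+1}<4\cdot2^k$ nodes in total.

A special node and the subtrees of its pure children have at most $2\cdot2^k$ nodes. Every node not yet counted lies in a tree whose root is pure, and hence good. So there are at most $(24+12+2)2^k\beta\le76m\beta$ nodes.
\end{proof}

There are at least $n/f$ pieces. By Claims~\ref{cl:charge} and \ref{cl:count},
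$$e(G)-wn\ge\frac{\beta}{2560}\ge\frac{n}{2\cdot10^5\,fm}.$$
The proof of Theorem~\ref{th:det} is complete.\hfill$\square$

\section{Concluding remarks}\label{sec:conclu}

We have shown that passing from $K_n$ to a random host of constant density can raise the weak saturation number by $\Theta(n/\log n)$. The lower bound uses only the minimum degree of the host and the absence of large complete bipartite subgraphs. As a result, deleting a linear number of random edges from $K_n$ already destroys stability.

\begin{proposition}\label{prop:dense}
For every $j\ge1$ there is a constant $d$ such that, for $n^{-1/2}\le p\le1-d/n$, whp $\wsat(\Gnp,F)\ge\wsat(n,F)+j$.
\end{proposition}

\begin{proof}
Let $c$ and $C$ be as in Theorem~\ref{th:det}. Put $\eta=c/(2C+2j)$, $d=2/\eta^2$ and $m=\lceil\eta n\rceil$. The expected number of copies of $K_{m,m}$ in $\Gnp$ is at most $3^np^{m^2}\le3^ne^{-2n}=o(1)$. By Lemma~\ref{le:random}~(i) and Theorem~\ref{th:det}, whp the difference is at least $c/(2\eta)-C=j$.
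\end{proof}

The upper bound in Theorem~\ref{th:general}~(i) assumes a bounded error term in $\wsat(n,H)$. Without this assumption, our argument gives only $o(n)$.

\begin{question}
Is it true that for every graph $H$ and every constant $p\in(0,1)$, whp $\wsat(\Gnp,H)-\wsat(n,H)=O(n/\log n)$?
\end{question}

We made no attempt to keep $F$ small, and its large cliques are used throughout the proof. Since complete bipartite graphs are stable \cite{KZ}, the following case is of particular interest.

\begin{question}
Does Conjecture~\ref{conj} hold for every bipartite graph $H$?
\end{question}

\end{document}
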